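# Non-uniformizable sets with countable cross-sections and full uniformization on a given projective level

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $n\ge3$ we construct a ccc generic extension of $L$ with two properties. Every planar $\Sigma^1_n(p)$ set, whatever its cross-sections, is uniformized by a $\Sigma^1_n(p)$ set. Yet some lightface $\Pi^1_n$ set whose cross-sections are Vitali classes has no real-ordinal definable uniformization. Kanovei and Lyubetsky had obtained such a $\Pi^1_n$ set together with $\Delta^1_{n+1}(p)$-uniformization of those $\Sigma^1_n(p)$ sets whose cross-sections are countable. As a corollary, lightface $\Sigma^1_n$-uniformization is separated from $\Sigma^1_{n+1}$-uniformization for every $n\ge3$, without large cardinals.

## 1. Introduction

Luzin [15] asked in 1930 whether one can effectively choose a point in every non-empty vertical cross-section $P_x=\{y:\langle x,y\rangle\in P\}$ of an effectively given planar set $P$. A set $Q\subseteq P$ that has exactly one point in each non-empty cross-section is said to *uniformize* $P$. A class has the *uniformization property* if each of its planar sets is uniformized by a set of the same class.

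The most liberal reading of "effective" is ROD, that is, definable from a real and finitely many ordinals. Finer readings are given by the lightface projective classes $\Sigma^1_n,\Pi^1_n,\Delta^1_n$, their relativizations to a real $p$, and the boldface classes $\mathbf\Sigma^1_n,\mathbf\Pi^1_n,\mathbf\Delta^1_n$. The classical positive answer is as follows.

**Theorem 1.1** (Novikov–Kondo–Addison, see [17]). *For every real $p$, the classes $\Pi^1_1(p)$ and $\Sigma^1_2(p)$ have the uniformization property.*

Lévy [14] found a model with a $\Pi^1_2$ set that no ROD set uniformizes. Kanovei and Lyubetsky showed that the cross-sections of such a set can be countable [11], and can even be *Vitali classes*, that is, sets $y+\mathbb Q$ [12]. They then moved the counterexample to an arbitrary level.

**Theorem 1.2** (Kanovei–Lyubetsky [13]). *For each $n\ge3$, some generic extension of $L$ satisfies the following.*

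*(i) Some $\Pi^1_n$ set $P\subseteq\mathbb R\times\mathbb R$ has only Vitali classes as cross-sections and has no ROD uniformization.*

*(ii) For each real $p$, every planar $\Sigma^1_n(p)$ set with countable cross-sections has a $\Delta^1_{n+1}(p)$ uniformization.*

Clause (ii) is weaker than the second-level Theorem 1.1 in two respects. It covers only sets with countable cross-sections, and the uniformizing set lies outside the given class.

The full uniformization property has been studied in recent work of Hoffelner. He forced it for all the classes $\mathbf\Sigma^1_n$, $n\ge2$, at once (see [6]). For each fixed $k\ge3$ he also forced it over $L$ for $\Pi^1_k$, and hence for $\Sigma^1_{k+1}$ [7]. The closest result in which uniformization holds at one $\Sigma$-level and fails at the next concerns $n=3$.

**Theorem 1.3** (Hoffelner [5]). *(a) In a generic extension of $L$, the boldface class $\mathbf\Sigma^1_3$ has the uniformization property and the lightface class $\Sigma^1_4$ does not.*

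*(b) In a generic extension of the least inner model closed under sharps, $\Sigma^1_3$ has the uniformization property and some $\Pi^1_3$ set has no ordinal-definable uniformization.*

It is remarked in [5] that the proof of (a) seems insufficient for lightface $\Sigma^1_3$. This is why sharps appear in (b).

## 2. The main results

We remove both restrictions from Theorem 1.2(ii).

**Theorem 2.1.** *Let $n\ge3$, and let $\kappa$ be a cardinal of uncountable cofinality in $L$. There is a ccc generic extension of $L$ in which $2^{\aleph_0}=\kappa$ and the following hold.*

*(i) Some $\Pi^1_n$ set $P\subseteq\mathbb R\times\mathbb R$ has only Vitali classes as cross-sections and has no ROD uniformization.*

*(ii) For each real $p$, **every** planar $\Sigma^1_n(p)$ set is uniformized by a $\Sigma^1_n(p)$ set.*

*(iii) The $\Pi^1_2$ set $\{\langle x,y\rangle:y\notin L[x]\}$ is not uniformized by any $\mathbf\Sigma^1_{n-1}$ set.*

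By (i) and (ii), the contrast between $\Sigma^1_2$ and $\Pi^1_2$ found in [12] occurs in full at the level $n$. Clause (iii) determines what happens in the model at the intermediate levels.

**Corollary 2.2.** *Let $n\ge3$. If ZFC is consistent, then so is ZFC together with the statement that, for $k\ge2$, the class $\Sigma^1_k$ has the uniformization property exactly when $k=2$ or $k=n$, and likewise for $\mathbf\Sigma^1_k$.*

*Proof.* Use Theorem 1.1 for $k=2$, clause (iii) for $2<k<n$, clause (ii) for $k=n$, and clause (i) for $k>n$. ∎

In particular, the conclusion of Theorem 1.3(b) needs no sharps. It can be obtained at every level, against all ROD sets, and with countable cross-sections. We do not know whether, for $n\ge4$, clause (i) can hold in a generic extension of $L$ in which all the classes $\Sigma^1_3,\dots,\Sigma^1_n$ have the uniformization property.

## 3. Structure of the paper

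The model is built in two steps. The first step (Section 5) gives a Cohen extension $M$ of $L$ with reals $h_\xi$, $\xi<\omega_1$. It also gives an $\omega_1$-sequence of reals from which each class $h_\xi+\mathbb Q$ is definable, although its elements are not.

The second step makes this sequence $\Sigma^1_n$-definable and hides it from simpler formulas. In Sections 6–8 we attach to every graph $Y$ a ccc forcing $\mathbb P_Y$ that adjoins reals $a_v$, $v\in Y$. Its key property is this:

1. The copy of $Y$ formed by the reals $a_v$ is a lightface $\Pi^1_2$ graph (Theorem 8.1).

We apply this forcing to a tree $B\in L$ and to a subtree $A\in M$ whose shape records the sequence. A $\mathbb P_B$-generic set $G$ gives two models $V=M[G_A]\subseteq V^*=M[G]$, and $V$ is the model for Theorem 2.1. We prove:

2. $V$ and $V^*$ agree on $\Sigma^1_{n-1}$ formulas (Corollary 10.2).
3. In $V$, the sequence and an enumeration of the reals $a_v$, $v\in A$, are $\Sigma^1_n$ in the codes (Lemma 12.1).

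Property 3 leads to clause (i) in Section 13. Since $B\in L$, the model $V^*$ is a Cohen extension of $L[G]$. Together with property 2, this yields a basis theorem (Section 14), from which clause (ii) follows (Section 15). Clause (iii) is proved in Section 16.

Several ideas come from earlier work.

- The use of $\omega_1$ independent Vitali classes, and the passage from ordinals to their codes, follow [12, 13].
- Almost disjoint forcing is due to Jensen and Solovay [10]. Cutting out a set by $\omega_1$ almost disjoint codes goes back to Harrington [4].
- Property 1 is modelled on Jensen's uniqueness of generic reals [9] and its versions for products [11] and trees [3], although our forcing does not use perfect trees.
- The tree $B$ is an uncountable version of the back-and-forth constructions of Marker [16] and Ash–Knight [2]. Coding predicates with a similar alternation of quantifiers occur in [7].
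- Combining Lévy's homogeneity argument with a definably well-ordered inner model is the idea behind Theorem 1.3(b). The choice of a least witness is Addison's [1].

## 4. Cohen extensions

The number $n\ge3$ and the cardinal $\kappa$ are fixed from now on. Elements of $\mathbb R$, $2^\omega$ and $\omega^\omega$ are all called reals. These spaces are $\Delta^1_1$-isomorphic, so clauses (ii) and (iii) may be proved for $\omega^\omega$.

Let $\mathbb C_\kappa$ be the finite-support product of $\kappa$ Cohen forcings, and let HC be the set of hereditarily countable sets. Besides Shoenfield absoluteness, we use the following standard facts (see [8]).

**(F1)** If $P,P'\in N$, $G$ is $P$-generic over $N$, and $G'$ is $P'$-generic over $N[G]$, then $G$ is $P$-generic over $N[G']$.

**(F2)** Let $N'$ be a $\mathbb C_\kappa$-extension of $N$, and let $x\in N'$ be a real. Then $N'$ is a $\mathbb C_\kappa$-extension of $N[x]$, and $x\in N[c]$ for some $c\in N'$ that is Cohen over $N$. The forcing $\mathbb C_\kappa$ is weakly homogeneous.

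**(F3)** For $k\ge1$, a relation on reals is $\Sigma^1_{k+1}$ iff it is $\Sigma^{\rm HC}_k$, that is, $\Sigma_k$-definable over HC without parameters. The class $\Sigma^{\rm HC}_k$ is closed under bounded quantifiers.

The next lemma says that a Cohen real can be chosen anew without changing the value of a given name.

**Lemma 4.1.** *Let $N\subseteq N^*$ be transitive models of ZFC. Let $c\in2^\omega$ be Cohen over $N^*$, and let $d\in2^\omega$ be Cohen over $N^*[c]$. Let $\dot x\in N$ be a Cohen name for an element of $\omega^\omega$, let $x=\dot x[c]$, and let $t\subset c$ be a finite string. Then $N[x][d]$ contains a real $c'\supset t$ that is Cohen over $N^*$ and satisfies $\dot x[c']=x$.*

*Proof.* In $N$, let $\mathbb B$ be the Boolean completion of $2^{<\omega}$. Let $\mathbb B_0$ be the complete subalgebra generated by the Boolean values of the formulas $\dot x(j)=l$. Let $\pi(b)$ be the least element of $\mathbb B_0$ above $b$. Then
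$$s\wedge\pi(r)\ne0\iff\pi(s)\wedge\pi(r)\neq0\iff\pi(s)\wedge r\ne0 .$$
Let $H\subseteq\mathbb B$ be the ultrafilter given by $c$, and put $H_0=H\cap\mathbb B_0$. Then $N[H_0]=N[x]$. Hence the tree $T=\{r\in2^{<\omega}:\pi(r)\in H_0\}$ belongs to $N[x]$, and it contains $t$.

We claim that *if $E\in N^*$ is dense in $2^{<\omega}$, then every $r\in T$ has an extension in $E\cap T$.* Let $s\le\pi(r)$ be a string. There is $r'\in E$ with $r'\le r\wedge\pi(s)$, and then $s\wedge\pi(r')\ne0$. So the strings that lie below $\pi(r')$ for some $r'\in E$ extending $r$ form a set in $N^*$ that is dense below $\pi(r)$. As $\pi(r)\in H$, one of them is an initial segment of $c$. The corresponding $r'$ belongs to $T$, which proves the claim.

In particular, $T$ has no terminal nodes. Define a branch $c'\supset t$ of $T$ as follows. For $j\ge\operatorname{lh}t$, let $c'(j)=d(j)$ if this choice stays in $T$, and let $c'(j)=1-d(j)$ otherwise. Then $c'\in N[x][d]$. By the claim and the genericity of $d$, the real $c'$ is Cohen over $N^*$.

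Let $H'\subseteq\mathbb B$ be the ultrafilter given by $c'$. If $b\in H'\cap\mathbb B_0$, then $r\le b$ for some $r\subset c'$, so $\pi(r)\le b$ and $b\in H_0$. Thus $H'\cap\mathbb B_0=H_0$, and $\dot x[c']=x$. ∎

## 5. Almost disjoint codes for Vitali classes

For $y\in\mathbb R$ put $S(y)=\{\langle k,\lfloor2^ky\rfloor\rangle:k<\omega\}\subseteq\omega\times\mathbb Z$. If $y\ne y'$, then $S(y)\cap S(y')$ is finite.

Let $C\subseteq\mathbb R$ be countable. The forcing $\mathbb A(C)$ consists of pairs $\langle s,E\rangle$, where $s$ is a finite partial function from $\omega\times\mathbb Z$ to $2$ and $E\subseteq C$ is finite. A pair $\langle s',E'\rangle$ is stronger than $\langle s,E\rangle$ if $s\subseteq s'$, $E\subseteq E'$, and $s'$ takes the value $0$ at all new arguments that lie in $\bigcup_{y\in E}S(y)$.

This forcing is countable and atomless. Let $u$ be the set on which the generic function equals $1$. By density, every $y\in\mathbb R$ *of the ground model* satisfies
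$$u\cap S(y)\text{ is finite}\iff y\in C. \tag{1}$$

**The model $M$.** Adjoin to $L$ Cohen reals $h_\xi\in\mathbb R$ ($\xi<\omega_1$) and $d_\alpha\in2^\omega$ ($\alpha<\kappa$) by a finite-support product. Then force with the finite-support product
$$\prod_{\langle\xi,\alpha\rangle\in\omega_1\times\omega_1}\mathbb A(h_\xi+\mathbb Q).$$
Let $K$ be the generic filter, let $K_{\xi\alpha}$ be its factors, and let $u_{\xi\alpha}$ be the sets they adjoin. Put $M=L[\vec h,\vec d\,][K]$. The second product is equivalent to $\mathbb C_{\omega_1}$, so $M$ is a $\mathbb C_\kappa$-extension of $L$.

**Lemma 5.1.** *For every real $c\in M$ there is $\delta<\omega_1$ such that, whenever $\delta\le\alpha<\omega_1$:*

*(a) $d_\alpha$ is Cohen over $L[c]$;*

*(b) for each $\xi<\omega_1$, the filter $K_{\xi\alpha}$ is generic over $L[c,h_\xi]$;*

*(c) no element of $h_\alpha+\mathbb Q$ is definable in $M$ from $c$, $\vec u$, $\vec d$ and ordinals.*

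*Proof.* By the ccc of both steps, there is $\delta<\omega_1$ such that
$$c\in L\big[\vec h{\restriction}\delta,\ \vec d{\restriction}(\delta\cup(\kappa\setminus\omega_1))\big]\big[K{\restriction}(\delta\times\delta)\big].$$
Claims (a) and (b) follow by (F1).

For (c), let $N$ be the extension of $L$ by $\vec d$ and by the parts of $\vec h$ and $K$ with first index $\xi\ne\alpha$. By (F1), $M=N[h_\alpha][K_\alpha]$. Here $h_\alpha$ is Cohen over $N$, and $K_\alpha$ is generic over $N[h_\alpha]$ for the finite-support power of $\mathbb A(h_\alpha+\mathbb Q)$.

Suppose that (c) fails. Then, for some $r\in\mathbb Q$, the real $h_\alpha+r$ is the unique solution in $M$ of a formula $\varphi(\cdot,K_\alpha)$ with parameters in $N$. This is forced over $N$ by a condition of the form
$$\big\langle J,\ \langle s_\beta,\dot h+E_\beta\rangle_{\beta\in F}\big\rangle,$$
where $J$ is a rational open interval and the sets $F\subseteq\omega_1$ and $E_\beta\subseteq\mathbb Q$ are finite.

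Choose a rational $q\ne0$ and a real $h$, Cohen over $N$, with $h,h+q\in J$. Choose $K'$, generic over $N[h]$ for the power of $\mathbb A(h+\mathbb Q)$, that contains
$$\langle s_\beta,\ (h+E_\beta)\cup(h+q+E_\beta)\rangle_{\beta\in F}.$$
The second forcing depends only on the Vitali class of $h$. So $\langle h,K'\rangle$ and $\langle h+q,K'\rangle$ are both generic over $N$, both meet the given condition, and they generate the same model. In that model each of $h+r$ and $h+q+r$ is the unique solution of $\varphi(\cdot,K')$, a contradiction. ∎

## 6. A constructible Luzin set

Let $I=\omega\cup\{*\}$ be the set of *colours*. Let $D$ be the countable set of triples $\langle i,s,t\rangle$, where $i\in I$ and $s,t\in\omega^{<\omega}$ have equal length.

**Arguing in $L$**, we define $g_\alpha\in2^D$ by recursion on $\alpha<\omega_1$. Let $\delta_\alpha$ be the least $\delta$ such that $L_\delta$ satisfies ZFC without the power set axiom and contains $\langle g_\beta\rangle_{\beta<\alpha}$. Let $g_\alpha$ be the $<_L$-least element of $2^D$ that is Cohen over $L_{\delta_\alpha}$. Put $\Gamma=\{g_\alpha:\alpha<\omega_1\}$.

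The recursion is $\Sigma_1$ over $L_{\omega_1}$, so $\Gamma$ is a $\Sigma^1_2$ set in all the extensions considered below. The ordinals $\delta_\alpha$ increase to $\omega_1$. By the product lemma:

$(\dagger)$ any finitely many distinct elements of $\{g_\beta:\beta\ge\alpha\}$ are mutually Cohen over $L_{\delta_\alpha}$.

**Lemma 6.1** (in $M$). *Let $1\le r<\omega$, and let $O\subseteq(2^D)^r$ be open dense. There is a countable $\Gamma_0\subseteq\Gamma$ such that $O$ contains every $r$-tuple of distinct elements of $\Gamma\setminus\Gamma_0$.*

*Proof.* By (F2), the set of basic clopen subsets of $O$ is the value of a Cohen name $\dot O\in L$. We may assume that $\bigcup\dot O$ is forced to be dense. For $t\in2^{<\omega}$, let $O_t$ be the union of those basic sets that some extension of $t$ forces into $\dot O$.

Each $O_t$ is open dense, and all of them are coded in one model $L_{\delta_\alpha}$. By $(\dagger)$, any tuple $\bar g$ of distinct elements of $\{g_\beta:\beta\ge\alpha\}$ lies in every $O_t$. So densely many conditions force $\bar g\in\bigcup\dot O$, and hence $\bar g\in O$. ∎

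## 7. Graph forcing

A *graph* is a set $Y$ with a set of ordered pairs of its elements, called edges, each of which carries one colour from $I$. An edge of colour $i$ is an *$i$-edge*. Subsets of $Y$ are regarded as induced subgraphs.

**Definition 7.1.** A condition in $\mathbb P_Y$ is a triple $p=\langle l_p,s_p,F_p\rangle$, where:

- $l_p<\omega$ is the *height*;
- the *stem* $s_p$ maps a finite set $|p|\subseteq Y$ into $\omega^{l_p}$;
- $F_p\subseteq\Gamma$ is finite.

We put $q\le p$ ($q$ is stronger) if $l_p\le l_q$, $|p|\subseteq|q|$, $F_p\subseteq F_q$, $s_p(v)\subseteq s_q(v)$ for all $v\in|p|$, and every $g\in F_p$ vanishes on the finite set
$$T(p,q)=\{\langle i,\,s_q(v){\restriction}k,\,s_q(w){\restriction}k\rangle:\ \langle v,w\rangle\text{ is an $i$-edge in }|p|,\ \ l_p<k\le l_q\}.$$
For $X\subseteq Y$, let $q{\restriction}X=\langle l_q,s_q{\restriction}X,F_q\rangle$.

The order is transitive because $T(p,r)\subseteq T(p,q)\cup T(q,r)$. Restriction preserves the order, and $q\le q{\restriction}X$. An isomorphism $f$ of graphs induces an isomorphism of the forcings, and thereby acts on names. We write $fp$ and $f\tau$ for these actions.

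**Lemma 7.2.** *(a) Two conditions of equal height whose stems agree on their common domain are compatible. The forcing $\mathbb P_Y$ is ccc.*

*(b) Let $p\in\mathbb P_Y$ and $Z\subseteq|p|$, and let numbers $j_v$, $v\in Z$, be given. There are arbitrarily large, pairwise distinct numbers $j_v$, $v\in|p|\setminus Z$, such that*
$$g(i,\,s_p(v)^\frown j_v,\,s_p(w)^\frown j_w)=0$$
*for all $g\in F_p$, all $i\in I$, and all $i$-edges $\langle v,w\rangle\in|p|^2\setminus Z^2$.*

*(c) Let $X\subseteq Y$, $q\in\mathbb P_Y$, $p\in\mathbb P_X$, and $p\le q{\restriction}X$. Then there is $q'\le q$ with $q'{\restriction}X=p$.*

*Proof.* (a) Take the union of the stems and the union of the finite subsets of $\Gamma$. The ccc follows by the $\Delta$-system lemma.

(b) Consider infinitely many choices of large distinct numbers $j_v$, $v\in|p|\setminus Z$, such that no two choices have a number in common. They give pairwise disjoint finite sets of triples. By $(\dagger)$, on one of these sets all $g\in F_p$ vanish.

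(c) Let $q'$ have height $l_p$, domain $|p|\cup|q|$, and third component $F_p$, and let its stem agree with $s_p$ on $|p|$. Extend the strings $s_q(v)$, $v\in|q|\setminus X$, to length $l_p$ one level at a time. At each level use (b) for the domain $|q|$ and the set $F_q$, with $Z=|q|\cap X$ and with the values on $Z$ prescribed by $s_p$. The edges inside $Z$ obey $F_q$ because $p\le q{\restriction}X$. The other edges in $|q|$ obey $F_q$ by (b). So $q'\le q$. ∎

Let $G\subseteq\mathbb P_Y$ be generic over a model containing $X$ and $Y$. By (c), $\mathbb P_X$ is a complete suborder of $\mathbb P_Y$, and
$$G_X=G\cap\mathbb P_X=\{q{\restriction}X:q\in G\}$$
is $\mathbb P_X$-generic. By (b) with $Z=\varnothing$, the *generic reals*
$$a_v=\bigcup\{s_p(v):p\in G,\ v\in|p|\},\qquad v\in Y,$$
are pairwise distinct elements of $\omega^\omega$.

The filter $G_X$ can be recovered from $\langle a_v\rangle_{v\in X}$. It consists of those $p\in\mathbb P_X$ for which

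- $s_p(v)\subset a_v$ for all $v\in|p|$, and
- $g(i,a_v{\restriction}k,a_w{\restriction}k)=0$ for all $g\in F_p$, all $k>l_p$, and all $i$-edges $\langle v,w\rangle$ in $|p|$.

Indeed, all members of $G_X$ have these properties, and any two conditions with these properties are compatible.

## 8. Definability of the generic graph

For $i\in I$ and $a,b\in\omega^\omega$ define
$$R_i(a,b)\iff\forall g\in\Gamma\ \exists k_0\ \forall k\ge k_0\ \ g(i,a{\restriction}k,b{\restriction}k)=0 .$$
Since $\Gamma$ is $\Sigma^1_2$, this is a $\Pi^1_2$ relation of $i,a,b$.

**Theorem 8.1.** *Let $Y\in M$ be a graph, and let $G\subseteq\mathbb P_Y$ be generic over $M$. In $M[G]$, $R_i(a,b)$ holds iff $\langle a,b\rangle=\langle a_v,a_w\rangle$ for some $i$-edge $\langle v,w\rangle$ of $Y$.*

*Proof.* If $\langle v,w\rangle$ is an $i$-edge and $g\in\Gamma$, then some $p\in G$ has $v,w\in|p|$ and $g\in F_p$. This gives $R_i(a_v,a_w)$.

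For the converse, note that any two reals of $M[G]$ lie in $M[G_X]$ for some countable $X\in M$, and that $R_i$ is absolute. So we may assume that $Y$ is countable.

**We argue in $M$.** Suppose that $p$ forces $R_i(\dot a,\dot b)$, and also forces $\langle\dot a,\dot b\rangle\ne\langle\dot a_v,\dot a_w\rangle$ for every $i$-edge $\langle v,w\rangle$. For each $g\in\Gamma$ choose $p_g\le p$ and $k_g<\omega$ such that $g\in F_{p_g}$ and
$$p_g\Vdash\forall k\ge k_g\ \ g(i,\dot a{\restriction}k,\dot b{\restriction}k)=0. \tag{2}$$
There are only countably many stems. So there is an uncountable $\Gamma'\subseteq\Gamma$ such that, for $g\in\Gamma'$:

- the conditions $p_g$ have the same height $l$ and the same stem $s$;
- the numbers $k_g$ have the same value $k_0$;
- the sets $F_{p_g}$ form a $\Delta$-system with root $F$, and $g\notin F$;
- the sets $F_{p_g}\setminus F$ have the same size $r$.

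List $F_{p_g}\setminus F$ as a tuple $\bar g$ that begins with $g$. Put $p^*=\langle l,s,F\rangle$. Then $p^*\le p$, since $F_p\subseteq F$.

Let $O$ be the set of all $\langle f_1,\dots,f_r\rangle\in(2^D)^r$ for which there are $q\le p^*$, $k\ge k_0$ and $t,t'\in\omega^k$ such that
$$q\Vdash\langle\dot a{\restriction}k,\dot b{\restriction}k\rangle=\langle t,t'\rangle,\qquad f_1(i,t,t')=1,\qquad f_1,\dots,f_r\text{ vanish on }T(p^*,q). \tag{3}$$
The set $O$ is open. We show that it is dense.

Let the values of $f_1,\dots,f_r$ be prescribed on a finite set $J\subseteq D$. By Lemma 7.2(b), there is $p'\le p^*$ of height $l+1$ whose new entries exceed all entries of the strings occurring in $J$. Then $T(p^*,q)\cap J=\varnothing$ for every $q\le p'$.

There are only finitely many $i$-edges in $|p^*|$, and $p'\le p$. So we can find $q\le p'$, $k$, $t$ and $t'$ such that:

- $k_0\le k\le l_q$, and $k$ exceeds the lengths of the strings occurring in $J$;
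- $q$ forces $\langle\dot a{\restriction}k,\dot b{\restriction}k\rangle=\langle t,t'\rangle$;
- $\langle t,t'\rangle\ne\langle s_q(v){\restriction}k,s_q(w){\restriction}k\rangle$ for every $i$-edge $\langle v,w\rangle$ in $|p^*|$.

The sets $J$, $T(p^*,q)$ and $\{\langle i,t,t'\rangle\}$ are pairwise disjoint. Hence the prescribed values extend to a tuple satisfying (3), and $O$ is dense.

The tuples $\bar g$, $g\in\Gamma'$, are pairwise disjoint. By Lemma 6.1, one of them lies in $O$. Let $q,k,t,t'$ witness this. All members of $F_{p_g}$ vanish on $T(p^*,q)$, so $\langle l_q,s_q,F_q\cup F_{p_g}\rangle$ extends both $q$ and $p_g$. This condition forces $g(i,\dot a{\restriction}k,\dot b{\restriction}k)=1$, contrary to (2). ∎

## 9. Trees and wide trees

Put $m=n-3$. **In $L$**, fix a rooted tree $B$ of height $\omega$ as follows. Its edges lead from parents to children and are coloured by $I$, so that $B$ is a graph. Each vertex has a *rank* in $\{0,\dots,m\}$ and a *sign*. The root is positive and has rank $0$. The children of a vertex $v$ are exactly the following.

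- **(B1)** For each $i<\omega$, $v$ has $\aleph_1$ positive $i$-children. If $m\ge1$, it also has $\aleph_1$ negative $i$-children. All of these have rank $m$.
- **(B2)** If $v$ has rank $j\ge1$, its $*$-children have rank $j-1$. There are $\aleph_1$ positive ones if $v$ is negative, and no positive ones if $v$ is positive. If $j\ge2$, there are also $\aleph_1$ negative ones.

Thus all vertices of rank $0$ are positive. A vertex of higher rank is positive iff it has no positive $*$-child.

A *subtree* is a non-empty subset of $B$ closed under taking parents. A subtree is *wide* if, together with any vertex, it contains all its $*$-children and all its negative children. The tree $B$ itself is wide.

**Definition 9.1.** Let $X$ be a countable subtree and let $0\le k\le m$. A *$k$-map* is an injection $f:X\to B$ such that:

- $f$ fixes the root and sends $i$-children of $v$ to $i$-children of $f(v)$, for all $i\in I$;
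- $f$ preserves the signs of vertices of rank $<k$;
- $f$ sends negative vertices of rank $k$ to negative vertices.

A $k$-map preserves ranks and is a graph isomorphism onto a subtree. If $k\ge1$, its inverse is a $(k-1)$-map.

**Lemma 9.2** (in $M$). *Let $1\le k\le m$, let $A'$ be wide, and let $Z\subseteq A'$ be finite. Let $X\subseteq X'$ be countable subtrees. Every $k$-map $f:X\to A'$ extends to a $k$-map $f':X'\to A'$ whose new values lie outside $Z$.*

*Proof.* Add the vertices of $X'\setminus X$ one at a time, parents first. Let $w$ be an $i$-child of $v$, with $f'(v)$ already defined. It suffices to find uncountably many permissible values for $f'(w)$.

Suppose that $w$ is negative or has rank $\ge k$. Then its rank is at least $1$. So $f'(v)$ has $\aleph_1$ negative $i$-children in $A'$, and each of them is permissible.

Otherwise $w$ is positive and has rank $<k\le m$. Then $i=*$, and $v$ is a negative vertex of rank $\le k$. So $f'(v)$ is negative and has $\aleph_1$ positive $*$-children in $A'$. Each of them is permissible. ∎

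## 10. Absoluteness between wide trees

We write $\Vdash_Y$ for forcing with $\mathbb P_Y$ over $M$.

**Theorem 10.1** (in $M$). *Let $A,A'$ be wide and let $0\le k\le m$. Let $X\subseteq A$ be a countable subtree, and let $f:X\to A'$ be a $k$-map. Let $\varphi$ be a $\Sigma^1_{k+2}$ formula, and let $\tau$ be a tuple of $\mathbb P_X$-names for reals. If $q\in\mathbb P_A$ and $q\Vdash_A\varphi(\tau)$, then $f(q{\restriction}X)\Vdash_{A'}\varphi(f\tau)$.*

*Proof.* We use induction on $k$, for all the data at once.

Let $k=0$. Every extension of $q{\restriction}X$ in $\mathbb P_X$ is compatible with $q$. So $q{\restriction}X\Vdash_X\varphi(\tau)$ by Shoenfield absoluteness. Apply the isomorphism $f$, and then Shoenfield absoluteness again.

Let $k\ge1$, and let $\varphi(\tau)$ be $\exists y\,\psi(\tau,y)$, where $\psi$ is $\Pi^1_{k+1}$. Take any $r\le f(q{\restriction}X)$ in $\mathbb P_{A'}$. It suffices to find a condition that is compatible with $r$ and forces $\varphi(f\tau)$.

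The condition $p=f^{-1}(r{\restriction}f[X])$ extends $q{\restriction}X$. By Lemma 7.2(c), there is $q'\le q$ in $\mathbb P_A$ with $q'{\restriction}X=p$. By the maximum principle and the ccc, there are a countable subtree $X'$ with $X\cup|q'|\subseteq X'\subseteq A$ and a $\mathbb P_{X'}$-name $\sigma$ for a real such that
$$q'\Vdash_A\psi(\tau,\sigma). \tag{4}$$
By Lemma 9.2, extend $f$ to a $k$-map $f':X'\to A'$ whose new values avoid $|r|$. The conditions $f'q'$ and $r$ have equal height. Their common domain lies in $f[X]$, where their stems agree. So they are compatible.

It remains to check that $f'q'\Vdash_{A'}\psi(f\tau,f'\sigma)$. Otherwise some $r'\le f'q'$ forces the $\Sigma^1_{k+1}$ formula $\neg\psi(f\tau,f'\sigma)$. Apply the inductive hypothesis to the $(k-1)$-map $(f')^{-1}:f'[X']\to A$. It shows that $(f')^{-1}(r'{\restriction}f'[X'])$ forces $\neg\psi(\tau,\sigma)$ in $\mathbb P_A$. This condition extends $q'$, contrary to (4). ∎

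**Corollary 10.2.** *Let $G\subseteq\mathbb P_B$ be generic over $M$. In $M$, let $A$ be wide, let $X\subseteq A$ be a countable subtree, and let $\tau$ be a tuple of $\mathbb P_X$-names for reals. For every $\Sigma^1_{n-1}$ formula $\varphi$,*
$$M[G_A]\models\varphi(\tau[G_X])\iff\exists p\in G_X\ \big(p\Vdash_B\varphi(\tau)\big)\iff M[G]\models\varphi(\tau[G_X]).$$
*In particular, $M[G_A]$ and $M[G]$ agree on all $\Sigma^1_{n-1}$ and $\Pi^1_{n-1}$ formulas with parameters in $M[G_A]$.*

*Proof.* The identity on $X$ is an $m$-map, and $m+2=n-1$. The first statement implies the second by Theorem 10.1 for the pair $A,B$. The second plainly implies the third. The third implies the first by Theorem 10.1 for the pair $B,A$. The last assertion follows by the ccc. ∎

## 11. The generic extension

**We argue in $M$.** For $\eta<\omega_1$, let $z_\eta\in2^\omega$ code, in a fixed recursive way, the following three objects:

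- the $<_L$-least code of a well-ordering of type $\eta$;
- the real $d_\eta$;
- the set $u_{\xi\alpha}$, where $\langle\xi,\alpha\rangle$ is the pair with Gödel number $\eta$.

Put $\lambda_\eta=\{2j+z_\eta(j):j<\omega\}$.

Fix in $L$ a well-ordering of $B$ of type $\omega_1$. We define distinct vertices $w_\eta$, $\eta<\omega_1$, by recursion. Let $w_0$ be the root. Call a child of $w_\zeta$ *allowed* unless it is a positive $i$-child with $i\in\omega\setminus\lambda_\zeta$. For $\eta>0$, let $w_\eta$ be the first vertex not yet listed that is an allowed child of some $w_\zeta$, $\zeta<\eta$. Such a vertex exists, since the root has $\aleph_1$ allowed children. Put
$$A=\{w_\eta:\eta<\omega_1\},\qquad X_\eta=\{w_\zeta:\zeta<\eta\}\quad(0<\eta<\omega_1).$$
Every vertex has countably many predecessors in the well-ordering, so every allowed child is eventually listed. Hence:

- **(A1)** $A$ is a wide subtree, and it is definable in $M$ from $\vec u$, $\vec d$ and ordinals.
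- **(A2)** For $i<\omega$, the vertex $w_\eta$ has a positive $i$-child in $A$ iff $i\in\lambda_\eta$.
- **(A3)** $X_\eta$ is a subtree, and $\langle w_\zeta\rangle_{\zeta<\eta}\in L[z{\restriction}\eta]$.

**Definition 11.1.** Let $G\subseteq\mathbb P_B$ be generic over $M$. Put
$$V=M[G_A],\qquad V^*=M[G],\qquad e_\eta=\langle z_\eta,a_{w_\eta}\rangle .$$

The model $V$ is a ccc generic extension of $L$. It satisfies $2^{\aleph_0}=\kappa$, since $M$ does and $\mathbb P_A$ is ccc of size $\aleph_1$.

All our models have the same $\omega_1$ as $L$. We therefore identify a sequence of reals of length $\eta$, where $0<\eta<\omega_1$, with a single real by means of the $<_L$-least surjection $\omega\to\eta$. By (A3) and the end of Section 7,
$$L[e{\restriction}\eta]=L[z{\restriction}\eta][G_{X_\eta}]. \tag{5}$$
Note also that $\mathbb P_B\in L$. So (F1) applies to $G$ over any of the submodels of $M$ used below.

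**Lemma 11.2.** *For every real $x\in V$ there are $0<\eta<\omega_1$ and a real $c\in M$ such that $z{\restriction}\eta\in L[c]$ and $x\in L[c][G_{X_\eta}]$.*

*Proof.* By the ccc, $x$ has a $\mathbb P_{X_\eta}$-name that is hereditarily countable in $M$, for some $\eta$. Let $c$ code this name and $z{\restriction}\eta$. ∎

## 12. Definability of the generic sequence

**Lemma 12.1.** *In $V$, the function $\eta\mapsto e_\eta$ is $\Sigma^{\rm HC}_{n-1}$. So are the functions $\eta\mapsto e{\restriction}\eta$ and $\langle\xi,\alpha\rangle\mapsto u_{\xi\alpha}$.*

*Proof.* Let $\theta_0(a)$ be the formula $a=a$, and let $\theta_{j+1}(a)$ be
$$\forall b\,\big(R_*(a,b)\to\neg\theta_j(b)\big).$$
Then $\theta_j$ is $\Pi^1_{j+2}$. Apply Theorem 8.1 to the graph $A$. By (B2) and induction on $j$, a vertex $w\in A$ of rank $j$ is positive iff $\theta_j(a_w)$ holds in $V$.

For $i<\omega$, let $\Lambda(a,i)$ be the formula $\exists b\,(R_i(a,b)\wedge\theta_m(b))$. It is $\Sigma^1_{m+3}$, that is, $\Sigma^1_n$. By Theorem 8.1 and (A2), $\Lambda(a,i)$ holds iff $a=a_{w_\zeta}$ and $i\in\lambda_\zeta$ for some $\zeta$.

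The generic reals are pairwise distinct. Hence $\langle z,a\rangle=e_\eta$ iff the first component of $z$ codes the ordinal $\eta$ and $\forall j\ \Lambda(a,\,2j+z(j))$. All three claims now follow by (F3). ∎

## 13. The non-uniformizable set

**Lemma 13.1.** *In $V$, for all $\xi<\omega_1$ and $y\in\mathbb R$,*
$$y\in h_\xi+\mathbb Q\iff\forall\alpha<\omega_1\ \big(u_{\xi\alpha}\cap S(y)\text{ is finite}\big).$$

*Proof.* The implication from left to right holds by (1). Suppose that $y\notin h_\xi+\mathbb Q$. By Lemma 11.2, $y\in L[c][G]$ for some real $c\in M$. By Lemma 5.1(b), some $K_{\xi\alpha}$ is generic over $L[c,h_\xi]$. By (F1), it is generic over $L[c,h_\xi][G]$, which contains $y$. So $u_{\xi\alpha}\cap S(y)$ is infinite by (1). ∎

*Proof of Theorem 2.1(i).* For $x\in\mathbb R$, let $\|x\|$ be the ordinal coded by the binary expansion of the fractional part of $x$. Put $\|x\|=0$ if this expansion codes no well-ordering. The map $x\mapsto\|x\|$ is $\Delta^{\rm HC}_1$, and it takes every value below $\omega_1$ at some constructible real. In $V$, put
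$$P=\{\langle x,y\rangle:\ y\in h_{\|x\|}+\mathbb Q\}.$$
All cross-sections of $P$ are Vitali classes. By Lemma 13.1, $\langle x,y\rangle\in P$ iff
$$\forall\xi,\alpha<\omega_1\ \forall u\ \big(\xi=\|x\|\wedge u=u_{\xi\alpha}\to u\cap S(y)\text{ is finite}\big).$$
So $P$ is $\Pi^{\rm HC}_{n-1}$ by Lemma 12.1, and therefore $\Pi^1_n$.

Suppose that $P$ is uniformized by a set $Q$ that is definable in $V$ from a real $r$ and ordinals. By Lemma 11.2, $r$ has a $\mathbb P_A$-name $\dot r\in L[c]$ for some real $c\in M$. Take $\alpha$ as in Lemma 5.1 for this $c$, and take a constructible $x$ with $\|x\|=\alpha$.

The unique $y$ with $\langle x,y\rangle\in Q$ belongs to $h_\alpha+\mathbb Q\subseteq M$. It is the unique solution in $V$ of a formula $\varphi(\cdot,r)$ with ordinal parameters. Choose $p\in G_A$ such that
$$p\Vdash_A\text{ “$\check y$ is the unique solution of }\varphi(\cdot,\dot r)\text{”}.$$
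This statement defines $y$ in $M$ from $p$, $\dot r$, $A$ and ordinals. But $p\in L$ and $\dot r\in L[c]$. By (A1), $y$ is then definable in $M$ from $c$, $\vec u$, $\vec d$ and ordinals. This contradicts Lemma 5.1(c). ∎

## 14. A basis theorem

**Theorem 14.1.** *In $V$, let $\psi$ be a $\Pi^1_{n-1}$ formula, let $x\in\omega^\omega$, and assume $\exists y\,\psi(x,y)$. Then $\psi(x,y')$ holds for some $y'\in L[x,e{\restriction}\zeta]$ and some $0<\zeta<\omega_1$.*

*Proof.* Fix $y\in V$ with $V\models\psi(x,y)$. By Corollary 10.2, $V^*\models\psi(x,y)$.

Apply Lemma 11.2 to the pair $\langle x,y\rangle$, obtaining an ordinal $\eta$ and a real $c_0\in M$. Put $L'=L[z{\restriction}\eta]$. By (F2), $M$ is a $\mathbb C_\kappa$-extension of $L'$, and $c_0\in L'[c]$ for some $c\in M$ that is Cohen over $L'$. By Lemma 5.1(a), there is $\alpha<\omega_1$ such that $d_\alpha$ is Cohen over $L'[c]$. Using (5), put
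$$N=L'[G_{X_\eta}]=L[e{\restriction}\eta],\qquad N^*=L'[G].$$
Then $N\subseteq N^*$ and $x,y\in N[c]$. By (F1):

- $V^*$ is a $\mathbb C_\kappa$-extension of $N^*$;
- $c$ is Cohen over $N^*$;
- $d_\alpha$ is Cohen over $N^*[c]$.

Let $\Psi(x',y')$ be the statement that $\mathbb C_\kappa$ forces $\psi(x',y')$. By (F2), for every real $c'\in V^*$ and all reals $x',y'\in N^*[c']$,
$$V^*\models\psi(x',y')\iff N^*[c']\models\Psi(x',y'). \tag{6}$$
Choose Cohen names $\dot x,\dot y\in N$ for reals, with $x=\dot x[c]$ and $y=\dot y[c]$. By (6), some string $t\subset c$ forces $\Psi(\dot x,\dot y)$ over $N^*$.

Lemma 4.1 gives a real $c'\in N[x][d_\alpha]$ that is Cohen over $N^*$ and satisfies $t\subset c'$ and $\dot x[c']=x$. Put $y'=\dot y[c']$. Then $N^*[c']\models\Psi(x,y')$, and so $V^*\models\psi(x,y')$ by (6).

Take a countable $\zeta>\max\{\eta,\alpha\}$. Since $d_\alpha$ is coded in $z_\alpha$,
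$$y'\in N[x][d_\alpha]\subseteq L[x,e{\restriction}\zeta]\subseteq V.$$
By Corollary 10.2, $V\models\psi(x,y')$. ∎

## 15. Uniformization of sets with arbitrary sections

*Proof of Theorem 2.1(ii).* **We argue in $V$.** Let $x\in\omega^\omega$, and let $\nu<\omega_1$ be the Gödel number of a pair $\langle\eta,\beta\rangle$. Let $\Phi(x,\nu)$ be the $\beta$-th element of $\omega^\omega\cap L[x,e{\restriction}(\eta+1)]$ in the canonical well-ordering. This element exists because $\omega_1^L=\omega_1$.

The $\beta$-th real of $L[x,s]$ is a $\Sigma^{\rm HC}_1$ function of $\beta$ and the reals $x,s$. So $\Phi$ is a total $\Sigma^{\rm HC}_{n-1}$ function by Lemma 12.1.

Let $\psi(x,y)$ be a parameter-free $\Pi^1_{n-1}$ formula. Let $Q$ be the set of pairs $\langle x,y\rangle$ such that
$$\psi(x,y)\ \wedge\ \exists\nu<\omega_1\,\Big(y=\Phi(x,\nu)\ \wedge\ \forall\mu<\nu\ \exists y'\,\big(y'=\Phi(x,\mu)\wedge\neg\psi(x,y')\big)\Big).$$
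The formula $\psi$ is $\Pi^{\rm HC}_{n-2}$. By (F3), $Q$ is $\Sigma^{\rm HC}_{n-1}$, and hence $\Sigma^1_n$. If $\exists y\,\psi(x,y)$, then $\psi(x,\Phi(x,\nu))$ holds for some $\nu$ by Theorem 14.1, and $Q$ selects the value at the least such $\nu$. So $Q$ uniformizes the set defined by $\psi$.

Finally, consider any $\Sigma^1_n(p)$ set
$$P'=\{\langle x,y\rangle:\exists y_1\,\psi(\langle p,x\rangle,\langle y,y_1\rangle)\},$$
where $\psi$ is $\Pi^1_{n-1}$ and pairs of reals are coded recursively. With $Q$ as above, the $\Sigma^1_n(p)$ set
$$\{\langle x,y\rangle:\exists y_1\ \langle\langle p,x\rangle,\langle y,y_1\rangle\rangle\in Q\}$$
uniformizes $P'$. ∎

## 16. The lower levels

*Proof of Theorem 2.1(iii).* Suppose that, in $V$, a $\Sigma^1_{n-1}(r)$ set $Q$ uniformizes $\{\langle x,y\rangle:y\notin L[x]\}$. Apply Lemma 11.2 to $r$, obtaining $\eta$ and $c$. Put $X=X_\eta$, and let the real $x$ code $c$ and $e{\restriction}\eta$. Then $r\in L[x]=L[c][G_X]$ by (5).

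By (F2) and (F1), $M=L[c][H]$, where $H$ is $\mathbb C_\kappa$-generic over $L[c][G]$. In particular, $V$ has reals outside $L[x]$. So there is a unique $y\in V$ with $\langle x,y\rangle\in Q$, and $y\notin L[x]$.

The relation $y(j)=l$ is defined in $V$ by the $\Sigma^1_{n-1}(x,r)$ formula
$$\exists y'\,\big(\langle x,y'\rangle\in Q\wedge y'(j)=l\big).$$
Corollary 10.2 has two consequences. First, $y\in M[G_X]=L[x][H]$. Second, the same formula defines $y$ in $V^*=L[c][G][H]$, so $y\in L[c][G]$ by weak homogeneity.

Take a $\mathbb C_\kappa$-name $\dot y\in L[x]$ for $y$. Some condition in $H$ forces $\dot y=\check y$ over $L[c][G]$. This condition decides all values of $\dot y$, and hence $y\in L[x]$, a contradiction. ∎

This completes the proof of Theorem 2.1.
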